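\documentclass[11pt,a4paper,reqno,oneside]{amsproc}
\usepackage{amssymb,lmodern,hyperref}
\allowdisplaybreaks[3]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{{\frac12}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\PP}{\overline{\Psi}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\spece}{\spec_{\mathrm{ess}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
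\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[]{Essential spectrum of Dirac operators with variable shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the essential spectrum of Dirac operators on domains in $\RR^n$, $n\ge2$, with electrostatic and Lorentz scalar $\delta$-shell interactions of arbitrary $C^1$ strengths $\eta,\tau$ on a compact $C^2$ hypersurface. The contribution of a connected component of the shell is governed by the function $\eta^2-\tau^2-4$. It is empty if this function has no zero, a compact interval if it vanishes identically, one or two half-lines if it touches zero, and the whole real line if it changes sign. The end points are explicit and involve the curvature of the shell and the gradient of $\tau/\eta$. The formula fails in general for Lipschitz strengths.
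\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Dirac operator with a $\delta$-shell interaction on a compact hypersurface $\Sigma\subset\RR^n$ is a self-adjoint realization of the formal expression
\[
-\rmi\alpha\cdot\nabla+m\beta+(\eta+\tau\beta)\delta_\Sigma .
\]
The electrostatic strength $\eta$ and the Lorentz scalar strength $\tau$ enter through a transmission condition on $\Sigma$; see the review \cite{BHSLS}. This condition is elliptic exactly at the points where
\[
d:=\eta^2-\tau^2-4
\]
is non-zero. If $d$ has no zero, the interaction leaves the essential spectrum unchanged. We refer to \cite{AMV,BEHL,CLMT,Rab} for this non-critical case, with constant or variable strengths.

For constant strengths with $d=0$ the operator is still self-adjoint \cite{BH,Ben,OV}, but new essential spectrum appears. A smooth closed curve in $\RR^2$ produces the point $-\tau m/\eta$ \cite{BHOP}. A smooth closed surface in $\RR^3$ with principal curvatures $\kappa_1,\kappa_2$ produces the interval with this center and with half-length $\max|\kappa_1-\kappa_2|/(2|\eta|)$ \cite{BP}. Behrndt, Benhellal, Holzmann and Pankrashkin \cite{BBHP} recently showed that the same sets form the essential spectrum on bounded domains. Their theorem assumes that $n\in\{2,3\}$, that $\Sigma$ is $C^\infty$, and that $\eta,\tau$ are locally constant with $|\eta|\ne|\tau|$. For variable critical strengths the closest result is due to Benhellal, Bruneau and Miranda \cite{BBP}: for the planar Landau--Dirac operator and smooth $\eta,\tau$ with $d\equiv0$, the new essential spectrum is the range of $-\tau m/\eta$. Both \cite{BBHP} and \cite{BBP} leave variable strengths in three dimensions open.

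The aim of this paper is to compute the essential spectrum in every dimension and with no condition on the values of $\eta$ and $\tau$. In particular, the \emph{critical set} $K:=\{x\in\Sigma:d(x)=0\}$ may be any closed subset of $\Sigma$. To our knowledge, the essential spectrum was not known for any connected shell with $\emptyset\ne K\ne\Sigma$.

We now state the result. Let $A$ be any self-adjoint realization of $-\rmi\alpha\cdot\nabla+m\beta$ on an open set $\Omega\subset\RR^n$, $n\ge2$. Let $\Sigma\subset\Omega$ be a compact $C^2$ hypersurface with connected components $\Sigma_p$, unit normal $\nu$ and shape operator $W=\mathrm d\nu$, and let $\eta,\tau\in C^1(\Sigma,\RR)$. The perturbed operator $A^{\eta,\tau}$ is self-adjoint (Theorem~\ref{thm-sa}). Near $K$ we put $\theta:=\operatorname{artanh}(\tau/\eta)$. For $x\in K$ and a unit vector $w\in T_x\Sigma$, let $y^\perp$ denote the projection of $y\in\RR^n$ onto the orthogonal complement of $\nu(x)$ and $w$, and set
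\begin{equation}\label{defR}
\begin{gathered}
u:=(Ww)^\perp,\qquad v:=(\nabla_\Sigma\theta)^\perp,\\
R(x,w):=\rmi\big[(\alpha\cdot u)(\alpha\cdot\nu)+(\alpha\cdot v)(\alpha\cdot w)\big]\Big|_{\ker(\beta-I)},\\
\rho(x):=\max_{w}\|R(x,w)\|,\qquad
z_\pm(x):=-\frac{\tau(x)}{\eta(x)}\,m\pm\frac{\rho(x)}{|\eta(x)|}.
\end{gathered}
\end{equation}
Lemma~\ref{lemR} gives $\rho$ in all dimensions. For $n=2$ one has $\rho=0$. For $n=3$, in an orthonormal basis of principal directions,
\begin{equation}\label{rho3}
\rho^2=\max_{w_1^2+w_2^2=1}\Big[(\kappa_1-\kappa_2)^2w_1^2w_2^2+(w_1\partial_2\theta-w_2\partial_1\theta)^2\Big].
\end{equation}
The main result (Theorem~\ref{main}) is that $\spece A^{\eta,\tau}=\spece A\cup\bigcup_pJ_p$, where
\begin{equation}\label{Jp}
J_p:=\begin{cases}
\emptyset,& d\text{ has no zero on }\Sigma_p,\\[\smallskipamount]
\big[\min_{\Sigma_p}z_-,\ \max_{\Sigma_p}z_+\big],& d\equiv0\text{ on }\Sigma_p,\\[\smallskipamount]
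\big(-\infty,\ \max_{K_p^-}z_+\big]\cup\big[\min_{K_p^+}z_-,\ \infty\big),& d\text{ touches zero on }\Sigma_p,\\[\smallskipamount]
\RR,& d\text{ takes both signs on }\Sigma_p.
\end{cases}
\end{equation}
We say that $d$ \emph{touches zero} on $\Sigma_p$ if it vanishes there somewhere but not everywhere, and $s_pd\ge0$ on $\Sigma_p$ for a sign $s_p\in\{\pm1\}$. In that case
\[
K_p^\pm:=\{x\in K\cap\Sigma_p:\ \pm s_p\eta(x)>0\},
\]
and a half-line is omitted if the corresponding set is empty.

For constant strengths one has $2\rho=\kappa_{\max}-\kappa_{\min}$. So \eqref{Jp} contains the formulas of \cite{BHOP,BP,BBHP} and extends them to all dimensions and to $C^2$ shells. The last two cases show new behavior. On a bounded planar domain with an elliptic boundary condition, for example, a positive non-constant electrostatic interaction on a closed curve with $\max\eta=2$ has essential spectrum $(-\infty,0]$. If instead $\min\eta<2<\max\eta$, the spectrum is all of $\RR$. Electromagnetic potentials can be included (Remark~\ref{rem-pot}), and $C^1$ cannot be replaced by Lipschitz continuity (Proposition~\ref{prop-lip}).

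As in \cite{BHOP,BP,BBHP}, the proof reduces the problem to $\Sigma$ and passes to a Schur complement. Two further steps are needed. First, we replace the Green function by an explicit potential on the cylinder $\Sigma\times\RR$, built from the tangential Dirac operator in the spirit of \cite{BB}. This works for $C^2$ shells in every dimension and never inverts $\eta+\tau\beta$ (Sections~\ref{sec2} and~\ref{sec3}). Second, the Schur complement is now of first order, with a scalar leading coefficient that degenerates on $K$. We analyze it in Section~\ref{sec4}, using microlocal defect measures \cite{Ger,Tar} for one inclusion and rescaled wave packets for the other. The symbol calculus needed at this regularity is in Appendix~\ref{app}.

\section{Dirac operators near a $C^2$ hypersurface}\label{sec2}

This section compares the Dirac operator near $\Sigma$ with a product operator for which everything can be computed by the spectral theorem.

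\subsection{The tangential Dirac operator}

Let $n\ge2$ and let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian $N\times N$ matrices with square $I$. For $m\in\RR$ put $D:=-\rmi\alpha\cdot\nabla+m\beta$. Let $\Sigma\subset\RR^n$ be a compact $C^2$ hypersurface without boundary, with a continuous unit normal $\nu$. Then $\nu$ is $C^1$ and $W=\mathrm d\nu$ is continuous. We write $\bn:=\alpha\cdot\nu$ and $H^s:=H^s(\Sigma,\CC^N)$ for $|s|\le1$. With the tangential gradient $\nabla_\Sigma$, define
\[
\cD:=-\rmi\alpha\cdot\nabla_\Sigma+\tfrac{\rmi}{2}(\tr W)\bn,\qquad\dom\cD=H^1 .
\]

\begin{lemma}\label{lemD}
The operator $\cD$ is self-adjoint in $L^2(\Sigma,\CC^N)$ and anticommutes with $\bn$ and $\beta$.
\end{lemma}

\begin{proof}
The symmetry follows from $\int_\Sigma\nabla_\Sigma g=\int_\Sigma(\tr W)g\nu$. For an orthonormal tangent frame $(e_j)$ one has $\sum_j(\alpha\cdot e_j)(\alpha\cdot We_j)=\tr W$, which gives $\cD\bn=-\bn\cD$. The relation $\cD\beta=-\beta\cD$ is clear.

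Fix a smooth structure on $\Sigma$ compatible with its $C^2$ structure, and approximate the inclusion $\Sigma\to\RR^n$ in $C^2$ by smooth embeddings. Their tangential Dirac operators $\widetilde\cD_k$ are smooth, elliptic and self-adjoint with respect to the induced measures $\omega_k^2\dd s$, where $\omega_k\to1$ in $C^1$. Hence $\cD_k:=\omega_k\widetilde\cD_k\omega_k^{-1}$ is self-adjoint in $L^2(\Sigma,\CC^N)$ with domain $H^1$, and
\begin{equation}\label{approx}
\cD_k\to\cD\quad\text{in }\cL(H^1,L^2).
\end{equation}
Freezing the coefficients gives $\|g\|_{H^1}\le C(\|\cD g\|+\|g\|)$. So $\cD-\cD_k$ has $\cD_k$-bound less than one for large $k$, and the Kato--Rellich theorem applies.
\end{proof}

We set
\[
\cM:=\cD+\beta,\qquad\Lambda:=|\cM|=(1+\cD^2)^{\half},\qquad\cS:=\cM\Lambda^{-1},\qquad\cS_0:=\cD\Lambda^{-1}.
\]
The operator $\Lambda$ has compact resolvent and commutes with $\bn$ and $\beta$. The operator $\cS$ is a self-adjoint involution that anticommutes with $\bn$. By interpolation and duality, $\|\varphi\|_s:=\|\Lambda^s\varphi\|$ is an equivalent norm on $H^s$ for $|s|\le1$.

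We need the following version of Friedrichs' lemma. The mollifiers $F_\eps:=(1+\eps^2\cD^2)^{-1}$, $0<\eps\le1$, commute with $\beta$, $\cS$ and $\cS_0$, and converge strongly to $I$ in each $H^s$ as $\eps\to0$.

\begin{lemma}\label{lemF}
If $a$ is a scalar Lipschitz function and $\varphi\in H^{-\half}$, then $[F_\eps,a]\varphi\to0$ in $H^{\half}$ as $\eps\to0$.
\end{lemma}

\begin{proof}
With $R_\pm=(1\pm\rmi\eps\cD)^{-1}$ we have $F_\eps=\half(R_++R_-)$ and $[R_\pm,a]=\mp\rmi\eps R_\pm[\cD,a]R_\pm$. The commutator $[\cD,a]=-\rmi\alpha\cdot\nabla_\Sigma a$ is bounded in $L^2$. The operators $\eps^{\half}\Lambda^{\half}R_\pm$ have norm at most one and tend strongly to zero.
\end{proof}

\subsection{A model operator on the cylinder}\label{sec22}

Let $Y:=\Sigma\times\RR$ and $Y':=\Sigma\times(\RR\setminus\{0\})$, with points $(x,t)$. Functions on $Y$ are $\CC^N$-valued. The traces at $t=0$ from $t<0$ and from $t>0$ are denoted by $\gamma_+$ and $\gamma_-$, respectively, and
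\[
\varphi_f:=\rmi\bn(\gamma_+f-\gamma_-f),\qquad\mu_f:=\tfrac12(\gamma_+f+\gamma_-f).
\]
The model operator is $P:=-\rmi\bn\partial_t+\cM$. Since $P^2=-\partial_t^2+\Lambda^2$, the Fourier transform in $t$ shows that $P:H^1(Y)\to L^2(Y)$ is an isomorphism, and that $P^{-1}$ is the convolution in $t$ with $\half(\cS+\rmi\sgn(t)\bn)e^{-|t|\Lambda}$. Accordingly we put
\[
(\Phi\varphi)(t):=\tfrac12\big(\cS+\rmi\sgn(t)\bn\big)e^{-|t|\Lambda}\varphi,
\qquad
(\Xi r)(t):=\tfrac{\rmi}{2}\sgn(t)\,\bn\, e^{-|t|\Lambda}r .
\]
The spectral theorem gives the following facts.
\begin{itemize}
\item One has $\|\Phi\varphi\|^2_{L^2(Y)}=\half\|\varphi\|_{-1/2}^2$, and $t\nabla_\Sigma\Phi:H^{-\half}\to L^2(Y)$ is bounded.
\item The adjoint $\Phi^*:L^2(Y)\to H^\half$ equals $\gamma_\pm P^{-1}$.
\item Both $\Phi$ and $\Xi$ are bounded from $H^\half$ to $H^1(Y')$, and $\varphi_{\Xi r}=r$, $\mu_{\Xi r}=0$.
\end{itemize}
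Moreover, $\Phi$ and $t\nabla_\Sigma\Phi$ become compact after restriction to $|t|>\eps$. So for every bounded matrix function $c$ on $Y$ with $\sup_x|c(x,t)|\to0$ as $t\to0$,
\begin{equation}\label{cpt}
c\,\Phi\ \text{ and }\ c\,t\nabla_\Sigma\Phi\ \text{ are compact from }H^{-\half}\text{ to }L^2(Y).
\end{equation}

Let $\cH$ be the space of all $f\in L^2(Y)\cap H^1_{\rm loc}(Y')$ such that $Pf$, computed on $Y'$, is square integrable. It carries the graph norm.

\begin{lemma}\label{lemH}
The map $(g,\varphi)\mapsto f=g+\Phi\varphi$ is an isomorphism of $H^1(Y)\times H^{-\half}$ onto $\cH$. The space $H^1(Y')$ is dense in $\cH$, the traces extend to bounded maps $\cH\to H^{-\half}$, and
\begin{equation}\label{traces}
\varphi_f=\varphi,\qquad\mu_f=\tfrac12\cS\varphi+\Phi^*Pf .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\cH$ let $g:=P^{-1}(Pf)\in H^1(Y)$. On $Y'$ the function $h:=f-g$ solves $\partial_th=-(\rmi\bn\cS)\Lambda h$, where $\rmi\bn\cS$ is a self-adjoint involution commuting with $\Lambda$. Expand $h$ in joint eigenfunctions. As $h\in L^2(Y)$, we get $h(t)=e^{-|t|\Lambda}h_\pm$ for $\mp t>0$, with $h_\pm\in H^{-\half}$ and $\rmi\bn\cS h_\pm=\mp h_\pm$. This means that $h=\Phi\varphi$ with $\varphi=\rmi\bn(h_+-h_-)$. Conversely, $P\Phi\varphi=0$ on $Y'$, so the decomposition is unique and is bounded in both directions. The remaining claims follow from the density of $H^\half$ in $H^{-\half}$ and the formula for $\Phi$.
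\end{proof}

For small $\delta>0$ the map $(x,t)\mapsto x+t\nu(x)$ is a $C^1$ diffeomorphism of $\Sigma\times(-3\delta,3\delta)$ onto a neighborhood of $\Sigma$. We use it to identify functions, which replaces the $L^2$ and $H^1$ norms by equivalent ones. In these coordinates $\nabla=\nu\partial_t+(1+tW)^{-1}\nabla_\Sigma$, and therefore
\begin{equation}\label{DPB}
\begin{gathered}
D=P+B,\qquad B:=Q+\rmi t\,\alpha\cdot W(1+tW)^{-1}\nabla_\Sigma,\\
Q:=(m-1)\beta-\tfrac{\rmi}{2}(\tr W)\bn .
\end{gathered}
\end{equation}
On all of $Y$ we also define
\[
B_0:=Q+\rmi t\,\alpha\cdot W\nabla_\Sigma .
\]

\begin{lemma}\label{lemeq}
Let $f\in L^2(Y)\cap H^1_{\rm loc}(Y')$ be supported in $|t|\le2\delta$. Then $Df\in L^2(Y')$ if and only if $f\in\cH$. On such functions the graph norms of $D$ and $P$ are equivalent.
\end{lemma}

\begin{proof}
Let $T$ be $D$ or $P$, and let $\zeta(t):=\max(|t|-\eps,0)$. Then $[T,\zeta]=-\rmi\zeta'\bn$. Apply the estimate $\|g\|_{H^1}\le C(\|g\|+\|Tg\|)$ to $g=\zeta f$ and let $\eps\to0$. This gives $\|t\nabla_\Sigma f\|\le C(\|f\|+\|Tf\|)$. So $\|Bf\|$ is controlled by either graph norm.
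\end{proof}

\section{Dirac operator with a variable shell interaction}\label{sec3}

We now define the perturbed operator and reduce its essential spectrum to a problem on $\Sigma$. In this section $\eta,\tau:\Sigma\to\RR$ only need to be Lipschitz. The matrix $V:=\eta+\tau\beta$ then acts boundedly in $H^{\pm\half}$.

\subsection{The operator $A^{\eta,\tau}$}

Let $\Omega\supset\Sigma$ be open, and let $A$ be a self-adjoint extension of $D|_{C_c^\infty(\Omega,\CC^N)}$ in $L^2(\Omega,\CC^N)$. Then $A$ acts as $D$. Its domain lies in $H^1_{\rm loc}(\Omega)$ and contains all compactly supported $H^1$ functions. We take $\delta$ so small that the tubular neighborhood lies in $\Omega$, and fix a real $\chi=\chi(t)\in C_c^\infty(-2\delta,2\delta)$ with $\chi=1$ on $[-\delta,\delta]$.

Let $\mathcal X$ be the space of all $f\in L^2(\Omega,\CC^N)$ such that $Df\in L^2(\Omega\setminus\Sigma,\CC^N)$ and $(1-\chi)f\in\dom A$. By interior elliptic regularity, $\mathcal X$ does not depend on the cut-off. By Lemma~\ref{lemeq}, $\chi f\in\cH$ for $f\in\mathcal X$, so $\varphi_f,\mu_f\in H^{-\half}$ are defined.

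\begin{definition}
The operator $A^{\eta,\tau}$ acts as $D$ in $\Omega\setminus\Sigma$ on the domain
\[
\dom A^{\eta,\tau}:=\{f\in\mathcal X:\ \varphi_f+V\mu_f=0\}.
\]
\end{definition}

In the setting of \cite{BBHP} this is the operator studied there, and $\spece A=\emptyset$. For $\Omega=\RR^n$ it is the operator of \cite{BHOP,BP}, and $\spece A=\RR\setminus(-|m|,|m|)$.

\begin{theorem}\label{thm-sa}
For all real Lipschitz $\eta,\tau$ the operator $A^{\eta,\tau}$ is self-adjoint.
\end{theorem}

\begin{proof}
Let $A_0$ be the restriction of $A^{\eta,\tau}$ to the functions $h$ with $\chi h\in H^1(Y')$. For $f\in\mathcal X$ and $h\in\dom A_0$ we have
\begin{equation}\label{green}
\langle Df,h\rangle-\langle f,Dh\rangle=\langle\mu_f,\varphi_h\rangle-\langle\varphi_f,\mu_h\rangle=-\langle\varphi_f+V\mu_f,\mu_h\rangle .
\end{equation}
If $\chi f\in H^1(Y')$, this follows from integration by parts near $\Sigma$ and the symmetry of $A$. The general case follows from the density in Lemma~\ref{lemH} and from Lemma~\ref{lemeq}. In particular, $A_0$ is symmetric.

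Let $f\in\dom A_0^*$. Testing with $C_c^\infty(\Omega\setminus\Sigma)$ gives $A_0^*f=Df$. Testing with $(1-\chi)h$, $h\in\dom A$, gives $(1-\chi)f\in\dom A^*=\dom A$. Thus $f\in\mathcal X$. As $\mu_h$ runs through all of $H^\half$ for $h\in\dom A_0$, formula \eqref{green} yields $A_0^*\subset A^{\eta,\tau}$.

Now let $f\in\dom A^{\eta,\tau}$. Then $(1-\chi)f\in\dom A_0$. Write $\chi f=g+\Phi\varphi$ as in Lemma~\ref{lemH}, so that $\varphi+V(\half\cS\varphi+\mu_g)=0$ with $\mu_g\in H^\half$. By Lemma~\ref{lemF},
\[
r_\eps:=F_\eps\varphi+V\big(\tfrac12\cS F_\eps\varphi+\mu_g\big)=\tfrac12[V,F_\eps]\cS\varphi+(I-F_\eps)V\mu_g\to0\quad\text{in }H^\half .
\]
The functions $g+\Phi F_\eps\varphi-\Xi r_\eps$ belong to $H^1(Y')$, satisfy the transmission condition, and converge to $\chi f$ in $\cH$. Multiply them by a cut-off in $C_c^\infty(-2\delta,2\delta)$ that equals one on the support of $\chi$. Lemma~\ref{lemeq} then gives $\chi f\in\dom\overline{A_0}$. Altogether, $A^{\eta,\tau}\subset\overline{A_0}\subset A_0^*\subset A^{\eta,\tau}$.
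\end{proof}

\subsection{Reduction to the shell}

Let $L$ be a bounded operator in $H^{-\half}$. A \emph{singular sequence} for $L$ is a sequence $(\varphi_j)$ that tends to zero in $H^{-\half}$ weakly but not strongly, and for which $L\varphi_j\in H^\half$ and $\|L\varphi_j\|_{1/2}\to0$. For $z\in\RR$ define
\[
G_z:=\Phi^*(z-B_0)\Phi\in\cL(H^{-\half},H^\half),\qquad L_z:=I+V\big(\tfrac12\cS+G_z\big).
\]

\begin{proposition}\label{prop-red}
A real number $z$ belongs to $\spece A^{\eta,\tau}$ if and only if $z\in\spece A$ or $L_z$ has a singular sequence.
\end{proposition}

\begin{proof}
We use Weyl's criterion: $z\in\spece T$ if and only if $(T-z)f_j\to0$ for some sequence $(f_j)$ in $\dom T$ that tends to zero weakly but not strongly. By interior regularity and Rellich's theorem, such a Weyl sequence tends to zero in $L^2_{\rm loc}(\Omega)$ if $T=A$, and in $L^2_{\rm loc}(\Omega\setminus\Sigma)$ if $T=A^{\eta,\tau}$. Multiplication by $1-\chi$ therefore gives $\spece A\subset\spece A^{\eta,\tau}$. Splitting a Weyl sequence by means of $\chi(2t)$ shows that every $z\in\spece A^{\eta,\tau}\setminus\spece A$ has a Weyl sequence supported in $|t|\le\delta$.

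(a) Let $(f_j)$ be a Weyl sequence for $A^{\eta,\tau}-z$ supported in $|t|\le\delta$. By Lemmas~\ref{lemH} and~\ref{lemeq}, $f_j=g_j+\Phi\varphi_j$ with $g_j\rightharpoonup0$ in $H^1(Y)$ and $\varphi_j\rightharpoonup0$ in $H^{-\half}$. Since $f_j=\chi f_j$ and $\chi g_j\to0$ in $L^2$, the sequence $(\varphi_j)$ does not tend to zero strongly. By \eqref{DPB} and \eqref{cpt}, in $L^2(Y)$,
\[
Pf_j=\chi(z-B)f_j+o(1)=\chi(z-B)g_j+(z-B_0)\Phi\varphi_j+o(1).
\]
Here $\chi(z-B)g_j=t\chi k_j+o(1)$ with $k_j\rightharpoonup0$ in $L^2$, and $\Phi^*t\chi$ is compact by \eqref{cpt}. Hence $\Phi^*Pf_j=G_z\varphi_j+o(1)$ in $H^\half$. The transmission condition and \eqref{traces} now give $L_z\varphi_j\to0$ in $H^\half$.

(b) Let $(\varphi_j)$ be a singular sequence for $L_z$, and put
\[
g_j:=P^{-1}(z-B_0)\Phi\varphi_j,\qquad h_j:=g_j+\Phi\varphi_j-\Xi L_z\varphi_j .
\]
By \eqref{traces}, $h_j$ satisfies the transmission condition, so $\chi h_j\in\dom A^{\eta,\tau}$. We have $g_j\rightharpoonup0$ in $H^1(Y)$. By \eqref{cpt} and Rellich's theorem,
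\[
P(t\chi g_j)=t\chi(z-B_0)\Phi\varphi_j-\rmi(t\chi)'\bn g_j\to0\quad\text{in }L^2(Y).
\]
Thus $t\chi g_j\to0$ in $H^1(Y)$, and so $\chi(z-B)g_j\to0$ in $L^2(Y)$. Also $\Xi L_z\varphi_j\to0$ in $H^1(Y')$. Using \eqref{cpt} again, we obtain
\[
\chi h_j=\Phi\varphi_j+o(1),\qquad(D-z)(\chi h_j)=\chi(B-B_0)\Phi\varphi_j+o(1)\to0
\]
in $L^2$. So $(\chi h_j)$ is a Weyl sequence.
\end{proof}

\section{Spectral properties of shell interactions}\label{sec4}

From now on $\eta,\tau\in C^1(\Sigma,\RR)$. We use the classes $\PP(s,r)$ of Appendix~\ref{app}, which consist of the norm limits in $\cL(H^s,H^r)$ of classical pseudodifferential operators of order $s-r$. We abbreviate $\PP^{-1}:=\PP(-\half,\half)$. The principal symbol $\sigma_T$ is a continuous function of $x\in\Sigma$ and of a unit vector $w\in T_x\Sigma$. With $u,v$ as in \eqref{defR}, we write $\bu=\alpha\cdot u$, $\bv=\alpha\cdot v$ and $\bw=\alpha\cdot w$. The vector $u$ is defined on all of $\Sigma$.

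\subsection{Principal symbols and the Schur complement}

Put $E_z:=G_z+\half\beta\Lambda^{-1}$, so that $L_z=I+V(\half\cS_0+E_z)$.

\begin{lemma}\label{lemsymb}
\textup{(a)} One has $E_z\in\PP^{-1}$ and $\sigma_{E_z}=\half(z+m\beta)+\frac{\rmi}{4}\bw\bu\bn$.

\textup{(b)} For scalar $b\in C^1(\Sigma)$ one has $[\cS_0,b]\in\PP^{-1}$, with symbol $-\rmi\alpha\cdot(\nabla_\Sigma b)^\perp$.
\end{lemma}

\begin{proof}
(a) The operators $T_\pm:=\half(\cS\pm\rmi\bn)$ commute with $\Lambda$ and have the symbols $t_\pm=\half(\bw\pm\rmi\bn)$. The operator $X:=-\rmi\alpha\cdot W\nabla_\Sigma\Lambda^{-1}$ belongs to $\PP(0,0)$ and has the symbol $\alpha\cdot Ww$. Since $z-B_0=z-Q+tX\Lambda$, we have, in the notation of Lemma~\ref{lemI},
\[
G_z=\sum_\pm\Big(\mathcal I_0\big(T_\pm^*(z-Q)T_\pm\big)\pm\mathcal I_1\big(T_\pm^*XT_\pm\big)\Big).
\]
For any matrix $M$,
\begin{equation}\label{alg}
\sum_\pm t_\pm^*Mt_\pm=\tfrac12(\bw M\bw+\bn M\bn),\qquad
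\sum_\pm\pm t_\pm^*Mt_\pm=\tfrac{\rmi}{2}(\bw M\bn-\bn M\bw).
\end{equation}
The first expression maps $I,\beta,\bn$ to $I,-\beta,0$, respectively. The second maps $\bw$ to $0$ and $\bu$ to $\rmi\bw\bu\bn$, and $Ww-u$ is a multiple of $w$. Lemma~\ref{lemI} now gives $G_z\in\PP^{-1}$ and $\sigma_{G_z}=\half(z+(m-1)\beta)+\frac{\rmi}{4}\bw\bu\bn$. Adding $\half\beta$ proves (a).

(b) Let $X:=[\cM,b]=-\rmi\alpha\cdot\nabla_\Sigma b$. Between eigenvectors of $\cM$ with eigenvalues $\lambda,\lambda'$, the matrix element of $[\cS,b]$ is that of $X$ multiplied by
\[
\frac{1-\sgn\lambda\,\sgn\lambda'}{|\lambda|+|\lambda'|}.
\]
Hence $[\cS,b]=\mathcal I_0(X-\cS X\cS)$. Its symbol is $\half(X-\bw X\bw)=-\rmi\alpha\cdot(\nabla_\Sigma b)^\perp$. Finally, $[\cS-\cS_0,b]=\beta[\Lambda^{-1},b]$ belongs to $\PP^{-1}$ and has symbol zero.
\end{proof}

\begin{lemma}\label{lemschur}
Let $q:=-d/4$ and $z\in\RR$. There is an operator $E\in\PP^{-1}$, acting on functions with values in $\ker(\beta-I)$, such that $L_z$ has a singular sequence if and only if $q+E$ has one. For $x\in K$,
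\begin{equation}\label{esymb}
\sigma_E(x,w)=\eta z+\tau m-R(x,w)+\tfrac{\rmi}{8}\big(\alpha\cdot(\nabla_\Sigma d)^\perp\big)\bw .
\end{equation}
This matrix is Hermitian and depends smoothly on $w$.
\end{lemma}

\begin{proof}
Put $a:=\eta+\tau$ and $b:=\eta-\tau$, so that $q=1-ab/4$. We write operators as block matrices with respect to $\ker(\beta-I)\oplus\ker(\beta+I)$. Since $\cS_0$ anticommutes with $\beta$,
\[
I+\tfrac12V\cS_0=U_1\begin{pmatrix}1-\frac a4\cS_0b\cS_0&0\\0&1\end{pmatrix}U_2,\quad
U_1:=\begin{pmatrix}1&\frac a2\cS_0\\0&1\end{pmatrix},\quad
U_2:=\begin{pmatrix}1&0\\\frac b2\cS_0&1\end{pmatrix}.
\]
The operators $U_1^{\pm1}$ and $U_2^{\pm1}$ belong to $\PP(s,s)$ for $s=\pm\half$. Moreover,
\[
1-\tfrac a4\cS_0b\cS_0=q-\tfrac a4[\cS_0,b]\cS_0+\tfrac{ab}4\Lambda^{-2},
\]
and the last term is compact from $H^{-\half}$ to $H^\half$. Therefore
\begin{equation}\label{block}
U_1^{-1}L_zU_2^{-1}=\begin{pmatrix}q+E&E_{12}\\E_{21}&1+E_{22}\end{pmatrix},\qquad E,E_{12},E_{21},E_{22}\in\PP^{-1}.
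\end{equation}
Singular sequences for $L_z$ and for \eqref{block} correspond to each other under $U_2$.

Let $(\psi_j,\psi_j')$ be singular for \eqref{block}. The second row shows that $\psi_j'\rightharpoonup0$ in $H^\half$, hence $\psi'_j\to0$ in $H^{-\half}$. By the first row, $(\psi_j)$ is singular for $q+E$. Conversely, if $(\psi_j)$ is singular for $q+E$, then $E_{21}\psi_j\to0$ in $H^{-\half}$, and $(\psi_j,-E_{21}\psi_j)$ is singular for \eqref{block}.

It remains to compute the symbol. Let $\pi_+$ be the orthogonal projection onto $\ker(\beta-I)$. By Lemma~\ref{lemsymb}, on this space,
\begin{align*}
\sigma_E&=a\,\pi_+\big(1-\tfrac b2\bw\big)\sigma_{E_z}\big(1-\tfrac b2\bw\big)+\tfrac{\rmi a}4\big(\alpha\cdot(\nabla_\Sigma b)^\perp\big)\bw\\
&=\tfrac a2(z+m)+\tfrac{ab^2}8(z-m)-\tfrac{\rmi ab}4\bu\bn+\tfrac{\rmi a}4\big(\alpha\cdot(\nabla_\Sigma b)^\perp\big)\bw .
\end{align*}
On $K$ we have $ab=4$. Since $\theta=\half\log(a/b)$, we also have $\frac a4\nabla_\Sigma b=-\nabla_\Sigma\theta+\frac18\nabla_\Sigma d$ there. This gives \eqref{esymb}.
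\end{proof}

\subsection{Operators with a degenerate leading coefficient}

For $q\in C^1(\Sigma,\RR)$ and a zero $x$ of $q$, define the cone
\[
C_x(q):=\begin{cases}
\{0\},&q=0\text{ near }x,\\
[0,\infty),&q\ge0\text{ near }x,\text{ but }q\not\equiv0\text{ in every neighborhood of }x,\\
(-\infty,0],&q\le0\text{ near }x,\text{ but }q\not\equiv0\text{ in every neighborhood of }x,\\
\RR,&q\text{ takes both signs in every neighborhood of }x.
\end{cases}
\]
Note that $C_x(q)=\RR$ whenever $\nabla_\Sigma q(x)\ne0$.

\begin{proposition}\label{prop-deg}
Let $q\in C^1(\Sigma,\RR)$ have the zero set $K$. Let $E\in\PP^{-1}$ act on functions with values in $\ker(\beta-I)$, and assume that $e:=\sigma_E$ is Hermitian and smooth in $w$ at each $x\in K$. Then $q+E$ has a singular sequence if and only if
\begin{equation}\label{cond}
0\in\spec e(x,w)+C_x(q)\quad\text{for some }x\in K\text{ and some unit vector }w\in T_x\Sigma .
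\end{equation}
\end{proposition}

\begin{proof}
(a) \emph{Necessity.} If $C_x(q)=\RR$ for some $x\in K$, then \eqref{cond} holds. So we may assume that this does not occur. In particular, $\nabla_\Sigma q=0$ on $K$.

Let $(\psi_j)$ be a singular sequence and $g_j:=\Lambda^{-\half}\psi_j$. After passing to a subsequence, $\langle Tg_j,g_j\rangle$ converges for every $T$ in the separable $C^*$-algebra $\PP(0,0)$, and $\lim\|g_j\|>0$. The limit is a positive functional that vanishes on compact operators. Hence there is a non-zero positive matrix-valued measure $\mathfrak m$ on the unit sphere bundle, the microlocal defect measure of \cite{Ger,Tar}, such that
\[
\langle Tg_j,g_j\rangle\to\int\tr(\sigma_T\dd\mathfrak m),\qquad T\in\PP(0,0).
\]
Since $q\psi_j=-E\psi_j+o(1)\rightharpoonup0$ in $H^\half$, we have $q\psi_j\to0$ in $H^{-\half}$. Thus $\int q^2\tr\dd\mathfrak m=0$, and $\mathfrak m$ is supported over $K$. Consequently, $T\psi_j\to0$ in $H^\half$ for every $T\in\PP^{-1}$ whose symbol vanishes over $K$.

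Fix $(x,w)$ in the support of $\mathfrak m$. Let $Z$ be a classical scalar pseudodifferential operator of order zero. We choose it so that $\sigma_Z$ is real, is supported in a small neighborhood of $(x,w)$, and equals one at $(x,w)$. We also require that all functions in the range of $Z$ are supported in a small neighborhood of $x$. The commutator $[E,Z]$ has symbol zero. By Lemma~\ref{lemCal}, $[q,Z]$ belongs to $\PP^{-1}$ and its symbol vanishes over $K$. Therefore
\begin{equation}\label{loc}
(q+E)Z\psi_j\to0\quad\text{in }H^\half .
\end{equation}

Suppose that $C_x(q)=\{0\}$. Then $qZ=0$, and \eqref{loc} gives $\int\sigma_Z^2\tr(e^*e\dd\mathfrak m)=0$. As the support of $\sigma_Z$ can be arbitrarily small, $e(x,w)$ is not invertible.

Suppose that $C_x(q)=[0,\infty)$. Then $qZ=\tilde qZ$ for some non-negative $\tilde q\in C^1(\Sigma)$. Let $\psi:=Z\psi_j$, so that $\tilde q\psi\in H^\half$ by \eqref{loc}. Lemma~\ref{lemF} gives $\tilde qF_\eps\psi\to\tilde q\psi$ in $H^\half$. Hence
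\[
\langle q\psi,\psi\rangle=\lim_{\eps\to0}\langle\tilde qF_\eps\psi,F_\eps\psi\rangle\ge0 .
\]
Pairing \eqref{loc} with $Z\psi_j$ now yields $\int\sigma_Z^2\tr(e\dd\mathfrak m)\le0$. So $e(x,w)$ is not positive definite, and it has an eigenvalue in $(-\infty,0]$. The case $C_x(q)=(-\infty,0]$ follows by changing signs. In all cases \eqref{cond} holds.

(b) \emph{Wave packets.} Assume \eqref{cond} at a point $x$. Choose smooth coordinates in $\RR^k$, $k=n-1$, in which $x=0$. Let $\zeta$ be a cut-off in this chart that equals one near $0$, and extend $q$ from the support of $\zeta$ to a function in $C^1_c(\RR^k)$. Let $\ell(y)$ be the differential of $q$ at $0$. Let $e_0(\xi)$ be the symbol of $E$ at $0$, extended to be homogeneous of degree $-1$.

Call $c\in\RR$ \emph{admissible} if $q(x_j)/h_j\to c$ for some points $x_j\to0$ and numbers $h_j\to0^+$. Every $c\in C_x(q)$ is admissible. Indeed, for $c=0$ take $x_j=0$. For $c\ne0$ take $x_j\to0$ with $cq(x_j)>0$, and $h_j=q(x_j)/c$.

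Fix an admissible $c$ and put
\[
(T_j\phi)(y):=h_j^{-(k+1)/2}\phi\big((y-x_j)/h_j\big),\qquad|\phi|_s^2:=(2\pi)^{-k}\int|\xi|^{2s}|\widehat\phi(\xi)|^2\dd\xi .
\]
For $\phi\in H^\half(\RR^k)$ and $h_j\le1$, the norm $\|h_jT_j\phi\|_{H^{1/2}(\RR^k)}$ is at most $\|\phi\|_{H^{1/2}(\RR^k)}$, and it converges to $|\phi|_{1/2}$.

Now let $\widehat\phi\in C_c^\infty(\RR^k\setminus\{0\})$ and $\psi_j:=\zeta T_j\phi$. Then $(1-\zeta)T_j\phi\to0$ in the Schwartz space. Hence $\psi_j\rightharpoonup0$ in $H^{-\half}$, and $\|\psi_j\|_{-1/2}$ is comparable to $|\phi|_{-1/2}$ for large $j$. We claim that
\begin{equation}\label{packet}
\limsup_j\|(q+E)\psi_j\|_{1/2}\le C\,\big|(c+\ell+e_0(D_y))\phi\big|_{1/2},\qquad D_y:=-\rmi\nabla_y .
\end{equation}
The constants in these two statements do not depend on $\phi$.

To prove \eqref{packet}, note that $qT_j\phi=h_jT_j(q_j\phi)$ with $q_j(y):=q(x_j+h_jy)/h_j$. Since $q\in C^1$, we have $q_j\to c+\ell$ locally in $C^1$, with uniformly bounded gradients. So $q_j\phi\to(c+\ell)\phi$ in $H^1(\RR^k)$.

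Next suppose that $E$ is a classical operator, with full symbol $p$ in the chart. By pseudolocality, $E\psi_j=\zeta h_jT_j(p_j(y,D_y)\phi)+o(1)$ in $H^\half$, where $p_j(y,\xi):=h_j^{-1}p(x_j+h_jy,\xi/h_j)$. For $\xi$ in the support of $\widehat\phi$, these symbols are bounded together with all their derivatives, and they converge to $e_0(\xi)$ locally uniformly with all derivatives. So $p_j(y,D_y)\phi\to e_0(D_y)\phi$ in $H^1(\RR^k)$. This proves \eqref{packet} for classical $E$. The general case follows by approximating $E$ in norm.

By \eqref{packet} and a diagonal argument, it now suffices to find an admissible $c$ with
\begin{equation}\label{inf}
\inf_\phi\frac{|(c+\ell+e_0(D_y))\phi|_{1/2}}{|\phi|_{-1/2}}=0 .
\end{equation}

(c) \emph{The case $\ell=0$.} By \eqref{cond} there are $c\in C_x(q)$, $\xi_0\ne0$ and a vector $\phi_0\ne0$ with $(c+e_0(\xi_0))\phi_0=0$. Take for $\widehat\phi$ the product of $\phi_0$ with a bump function that concentrates at $\xi_0$. This gives \eqref{inf}.

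(d) \emph{The case $\ell\ne0$.} Take $c=0$. After a linear change of coordinates, $\ell(y)=y_1$, which acts on the Fourier side as $\rmi\partial_{\xi_1}$. Write $\xi=(\xi_1,\xi')$, and for $\xi_1>0$ solve
\[
\rmi\partial_{\xi_1}U+e_0(\xi)U=0,\qquad U(1,\xi')=I .
\]
The matrix $U$ is smooth, and it is unitary because $e_0$ is Hermitian. Fix a non-zero $g\in C_c^\infty(0,1)$ and a non-zero vector function $\phi_0\in C_c^\infty(\{|\xi'|<1\})$, which is a constant vector if $k=1$. For $L\ge1$ put
\[
\widehat\phi(\xi):=g\big(L^{-1}\log\xi_1\big)\,U(\xi)\phi_0(\xi').
\]
On its support $\xi_1\le|\xi|\le\sqrt2\,\xi_1$. Therefore
\begin{align*}
|\phi|^2_{-1/2}&\ge C^{-1}\int|g(L^{-1}\log\xi_1)|^2\frac{\dd\xi_1}{\xi_1}=C^{-1}L\|g\|^2,\\
|(y_1+e_0(D_y))\phi|^2_{1/2}&\le CL^{-2}\int|g'(L^{-1}\log\xi_1)|^2\frac{\dd\xi_1}{\xi_1}=CL^{-1}\|g'\|^2 .
\end{align*}
Letting $L\to\infty$ proves \eqref{inf}.
\end{proof}

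\subsection{The essential spectrum}

We first compute the eigenvalues of the matrix in \eqref{defR}.

\begin{lemma}\label{lemR}
The spectrum of $R(x,w)$ is symmetric about zero.
\begin{itemize}
\item[(a)] For $n\ne4$ it consists of the numbers $\pm\big(|u|^2+|v|^2\pm2|u\wedge v|\big)^{1/2}$, with independent signs. For $n\le3$ one has $u\wedge v=0$.
\item[(b)] For $n=4$ it consists of the numbers $\pm\big(|u|^2+|v|^2+2\varsigma\det(u,v,\nu,w)\big)^{1/2}$, where $\varsigma\in\{\pm1\}$ runs through the eigenvalues of $\alpha_1\alpha_2\alpha_3\alpha_4$ on $\ker(\beta-I)$.
\item[(c)] If $\nabla_\Sigma\theta(x)=0$, then $\bigcup_w\spec R(x,w)=[-\rho(x),\rho(x)]$, and $2\rho(x)$ is the difference of the largest and the smallest principal curvature at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $\bn\bw$ commutes with $\beta$ and anticommutes with $R$, which gives the symmetry. Furthermore,
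\[
R^2=|u|^2+|v|^2+M,\qquad M:=(\bu\bv-\bv\bu)\bn\bw,\qquad M^2=4|u\wedge v|^2 .
\]
The vectors $u,v$ lie in a space of dimension $n-2$, so $M=0$ for $n\le3$. For $n=4$ we have $M=2\det(u,v,\nu,w)\,\alpha_1\alpha_2\alpha_3\alpha_4$. For $n\ge5$ choose a unit vector $y$ orthogonal to $u,v,\nu,w$. Then $(\alpha\cdot y)\bn$ commutes with $\beta$ and anticommutes with $M$, so both signs occur. This proves (a) and (b).

In (c) the eigenvalues are $\pm|u|$. In a basis of principal directions, $|u|^2=\sum\kappa_j^2w_j^2-(\sum\kappa_jw_j^2)^2$ is the variance of the curvatures with the weights $w_j^2$. It takes exactly the values in $[0,(\kappa_{\max}-\kappa_{\min})^2/4]$.
\end{proof}

For $n=3$, part (a) is formula \eqref{rho3}. We can now prove the main result.

\begin{theorem}[Essential spectrum of variable shell interactions]\label{main}
Let $n\ge2$, let $\Omega\subset\RR^n$ be open, and let $A$ be a self-adjoint extension of $D|_{C_c^\infty(\Omega,\CC^N)}$. Let $\Sigma\subset\Omega$ be a compact $C^2$ hypersurface with connected components $\Sigma_p$, and let $\eta,\tau\in C^1(\Sigma,\RR)$. Then
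\[
\spece A^{\eta,\tau}=\spece A\cup\bigcup_pJ_p,
\]
where the sets $J_p$ are given by \eqref{Jp}. In particular, $A^{\eta,\tau}$ has compact resolvent if and only if $A$ has compact resolvent and $\eta^2-\tau^2\ne4$ everywhere on $\Sigma$.
\end{theorem}

\begin{proof}
For $x\in K$ put
\[
\cE_x:=\Big\{z\in\RR:\ \eta(x)z+\tau(x)m\in\bigcup_w\spec R(x,w)+C_x(d)\Big\}.
\]
We combine Proposition~\ref{prop-red}, Lemma~\ref{lemschur} and Proposition~\ref{prop-deg}. Note that $C_x(q)=-C_x(d)$. The last term in \eqref{esymb} plays no role, because it vanishes unless $C_x(d)=\RR$. This gives
\[
\spece A^{\eta,\tau}=\spece A\cup\bigcup_{x\in K}\cE_x .
\]
It remains to show that the union $\cE$ of the sets $\cE_x$ over $x\in K\cap\Sigma_p$ equals $J_p$. This is clear if $K\cap\Sigma_p=\emptyset$. In the other cases we use that $|\eta|\ge2$ on $K$, that $z_\pm$ are continuous on $K$, and that by Lemma~\ref{lemR}
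\begin{equation}\label{sand}
\{z_-(x),z_+(x)\}+\eta(x)C_x(d)\subset\cE_x\subset[z_-(x),z_+(x)]+\eta(x)C_x(d).
\end{equation}

(a) Let $d\equiv0$ on $\Sigma_p$. By \eqref{sand}, $\cE$ is contained in $J_p$ and contains the two intervals $z_\pm(\Sigma_p)$. At a point $x$ where $\theta$ attains its maximum on $\Sigma_p$, Lemma~\ref{lemR}(c) gives $\cE_x=[z_-(x),z_+(x)]$. This interval joins the two others, so $\cE=J_p$.

(b) Let $d$ touch zero on $\Sigma_p$. The inclusion $\cE\subset J_p$ follows from \eqref{sand}. Let $K'$ be a connected component of $K\cap\Sigma_p$. It lies in $K_p^+$ or in $K_p^-$, say in $K_p^+$. It contains a point $x_1$ that is not interior to $K$, since otherwise $K'$ would be open and closed in $\Sigma_p$. Then $\eta(x_1)C_{x_1}(d)=[0,\infty)$. So $\cE$ contains the half-line $[z_-(x_1),\infty)$ and the interval $z_-(K')$, and hence it contains $[\min_{K'}z_-,\infty)$. The components in $K_p^-$ are treated in the same way with $z_+$. Thus $\cE=J_p$.

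(c) Let $d$ take both signs on $\Sigma_p$. Choose a path $\gamma:[0,1]\to\Sigma_p$ with $d(\gamma(0))>0>d(\gamma(1))$, and put
\[
s_2:=\inf\{s:d(\gamma(s))<0\},\qquad s_1:=\sup\{s\le s_2:d(\gamma(s))>0\}.
\]
The connected set $K':=\gamma([s_1,s_2])$ lies in $K$, so $\eta$ has a constant sign on it. Moreover, $C_{\gamma(s_1)}(d)\supset[0,\infty)$ and $C_{\gamma(s_2)}(d)\supset(-\infty,0]$. By \eqref{sand}, $\cE$ contains the interval $z_-(K')$ and two oppositely directed half-lines that start in this interval. Hence $\cE=\RR$.

The last assertion holds because $J_p\ne\emptyset$ whenever $K\cap\Sigma_p\ne\emptyset$.
\end{proof}

The operator $A^{\eta,\tau}$ is self-adjoint for Lipschitz strengths as well, and for $\tau=0$ the sets \eqref{Jp} still make sense. Nevertheless, the theorem does not extend to this class.

\begin{proposition}\label{prop-lip}
Let $n=3$, $m=0$ and $\spece A=\emptyset$. Let $\Sigma$ be the unit sphere, $x_0\in\Sigma$, $\tau=0$ and $\eta(x)=2+|x-x_0|$. Then \eqref{Jp} gives the set $[0,\infty)$, but $0\notin\spece A^{\eta,\tau}$.
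\end{proposition}

\begin{proof}
Here $u=v=0$ and $d$ touches zero from above at $x_0$, which gives the first claim. Suppose that $0\in\spece A^{\eta,\tau}$. By Proposition~\ref{prop-red}, $L_0$ has a singular sequence $(\varphi_j)$. Lemma~\ref{lemsymb}(a) does not involve $\eta$ or $\tau$, and it shows that $E_0$ is compact. So $r_j:=\varphi_j+\frac\eta2\cS_0\varphi_j\to0$ in $H^\half$. We have
\[
\tfrac12\cS_0r_j-\eta^{-1}r_j=T\varphi_j-\tfrac12\Lambda^{-2}\varphi_j,\qquad
T:=\frac{\eta-2}{2\eta}+\frac14\cS_0(\eta-2)\cS_0,
\]
and hence $T\varphi_j\to0$ in $H^\half$.

The fractional Hardy inequality in dimension two \cite{Her}, applied in a chart, gives $\int_\Sigma|x-x_0|^{-1}|g|^2\le C\|g\|^2_{1/2}$. By duality, for $\varphi\in L^2$,
\[
\langle T\varphi,\varphi\rangle\ge\frac18\int_\Sigma|x-x_0|\,|\varphi|^2\ge c\,\|\varphi\|_{-1/2}^2,\qquad c>0 .
\]
Apply this to $F_\eps\varphi_j$. By Lemma~\ref{lemF}, $TF_\eps\varphi_j\to T\varphi_j$ in $H^\half$ as $\eps\to0$. We obtain $c\|\varphi_j\|_{-1/2}\le\|T\varphi_j\|_{1/2}\to0$, a contradiction.
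\end{proof}

\begin{remark}\label{rem-pot}
Replace $D$ by $D+\phi+\alpha\cdot\mathbf a$, where $\phi:\Omega\to\RR$ and $\mathbf a:\Omega\to\RR^n$ are continuous, and let $A$ be a self-adjoint realization of this expression. Then Theorem~\ref{main} holds with $z_\pm(x)$ replaced by $z_\pm(x)+\phi(x)$.

To see this, add the potential to $B$, and add its value at $t=0$ to $B_0$. The difference is covered by \eqref{cpt}, so Section~\ref{sec3} is unchanged. By \eqref{alg}, the symbol $\sigma_{E_z}$ acquires the term $-\half\phi+\half\alpha\cdot\mathbf a^\perp$. The matrix $\alpha\cdot\mathbf a^\perp$ anticommutes with $\beta$ and $\bw$, so it drops out of $\sigma_E$. Thus the only change in \eqref{esymb} is that $z$ becomes $z-\phi(x)$.

For a constant magnetic field, $n=2$ and $d\equiv0$ we recover the essential spectrum found in \cite{BBP}. For $n=3$ and constant critical strengths we obtain the formula anticipated in the introduction of that paper.
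\end{remark}

\begin{remark}
Theorem~\ref{main} describes the essential spectrum as a set. We make no claim about its spectral type or about the accumulation of eigenvalues at its end points.
\end{remark}

\appendix

\section{Pseudodifferential operators with continuous symbols}\label{app}

We use the smooth structure on $\Sigma$ fixed in the proof of Lemma~\ref{lemD}. For $s,r\in[-1,1]$, let $\PP(s,r)$ be the closure in $\cL(H^s,H^r)$ of the classical pseudodifferential operators of order $s-r$. Principal symbols are restricted to unit covectors, which are identified with unit tangent vectors.

The essential norm of a classical operator is comparable to the supremum of its principal symbol \cite{KN}. So the principal symbol extends continuously to $\PP(s,r)$ and takes values in the continuous matrix functions. It respects products and adjoints, and its kernel consists exactly of the compact operators. By approximation, multiplication by a continuous matrix function belongs to $\PP(0,0)$, and multiplication by a $C^1$ function belongs to every $\PP(s,s)$. Likewise $\nabla_\Sigma\in\PP(1,0)$, with symbol $\rmi w$.

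We also use an elementary case of double operator integrals \cite{BS}. Let $\Lambda_1,\Lambda_2\ge1$ be self-adjoint with compact resolvent, let $X$ be bounded, and let $\Gamma(y)=\int e^{\rmi ry}\check\Gamma(r)\dd r$ be a Schwartz function. Consider the matrix elements of $X$ from eigenvectors of $\Lambda_2$ to eigenvectors of $\Lambda_1$, with eigenvalues $\lambda_2$ and $\lambda_1$. Multiplying them by $\Gamma(\log(\lambda_1/\lambda_2))$ produces the operator
\begin{equation}\label{doi}
\int_\RR\Lambda_1^{\rmi r}X\Lambda_2^{-\rmi r}\,\check\Gamma(r)\dd r,\qquad\text{of norm at most }\|\check\Gamma\|_{L^1}\|X\| .
\end{equation}

\begin{lemma}\label{lemL}
\textup{(a)} For $s=\pm\half$ one has $\Lambda^{s}\in\PP(s,0)$ and $\Lambda^s\in\PP(0,-s)$. Moreover, $\Lambda^{-1}\in\PP(0,1)$. All these operators have the symbol $I$.

\textup{(b)} For $s\in\{0,\pm\half\}$ one has $\cS,\cS_0\in\PP(s,s)$, with symbol $\alpha\cdot w$.

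\textup{(c)} For $T\in\PP(0,0)$ and $r\in\RR$, the operator $\Lambda^{\rmi r}T\Lambda^{-\rmi r}-T$ is compact.
\end{lemma}

\begin{proof}
Define $\cM_k,\Lambda_k,\cS_k$ from the operators $\cD_k$ in \eqref{approx}, in the same way as $\cM,\Lambda,\cS$. Then $\cM_k^{-1}\to\cM^{-1}$ in $\cL(L^2,H^1)$. By duality and interpolation, $\cM_k\to\cM$ in $\cL(H^\half,H^{-\half})$. So $\cM^{-1}\in\PP(0,1)$ and $\cM\in\PP(\half,-\half)$, both with symbol $\alpha\cdot w$. Also,
\[
X_k:=\Lambda_k\Lambda^{-1}-(\Lambda\Lambda_k^{-1})^*=\cS_k(\cM_k-\cM)\Lambda^{-1}+\big((\cM_k-\cM)\Lambda_k^{-1}\big)^*\cS
\]
tends to zero in norm.

Let $s\in\CC$ with $|\Re s|<1$. The matrix elements of $\Lambda_k^s\Lambda^{-s}-I$ are obtained from those of $X_k$ by means of the Schwartz function $\Gamma(y)=(e^{sy}-1)/(2\sinh y)$. By \eqref{doi}, $\Lambda_k^s\to\Lambda^s$ in $\cL(H^{\Re s},L^2)$.

On the other hand, $\Lambda_k^s=\omega_k(1+\widetilde\cD_k^2)^{s/2}\omega_k^{-1}$. By Seeley's theorem \cite{See}, the middle factor is a pseudodifferential operator whose principal symbol is the scalar $|\xi|^s$, taken in the $k$-th approximating metric. For $s=\pm\half$ this gives the first assertion of (a), after taking adjoints for the second inclusion. For $s=\rmi r$ it shows that $\Lambda_k^{\rmi r}$ commutes with $\PP(0,0)$ modulo compact operators, and (c) follows in the limit.

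Finally, (b) and the assertion about $\Lambda^{-1}$ follow from the identities
\[
\cS=\Lambda^{-\half}\cM\Lambda^{-\half},\qquad\cS=\Lambda^{-s}\cS\Lambda^s,\qquad\cS_0=\cS-\beta\Lambda^{-1},\qquad\Lambda^{-1}=\cM^{-1}\cS .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemI}
For $T\in\PP(0,0)$ and $k\in\{0,1\}$, the operator
\[
\mathcal I_k(T):=\int_0^\infty e^{-t\Lambda}\,T\,(t\Lambda)^ke^{-t\Lambda}\dd t
\]
belongs to $\PP(-\half,\half)$ and has the symbol $2^{-k-1}\sigma_T$.
\end{lemma}

\begin{proof}
The operator $\Lambda^\half\mathcal I_k(T)\Lambda^\half$ has the form \eqref{doi} with $\Lambda_1=\Lambda_2=\Lambda$, $X=T$ and $\Gamma(y)=e^{y/2}(1+e^y)^{-k-1}$. Since $\int\check\Gamma=\Gamma(0)=2^{-k-1}$,
\[
\Lambda^\half\mathcal I_k(T)\Lambda^\half-2^{-k-1}T=\int_\RR(\Lambda^{\rmi r}T\Lambda^{-\rmi r}-T)\check\Gamma(r)\dd r .
\]
By Lemma~\ref{lemL}(c) and dominated convergence, the right-hand side maps weakly null sequences to null sequences. So it is compact, and the claim follows from Lemma~\ref{lemL}(a).
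\end{proof}

\begin{lemma}\label{lemCal}
Let $Z$ be a classical scalar pseudodifferential operator of order zero, and let $q\in C^1(\Sigma)$. Then $[q,Z]\in\PP(-\half,\half)$, and its symbol $\rmi\,\partial_\xi\sigma_Z\cdot\partial_xq$ vanishes over the critical points of $q$.
\end{lemma}

\begin{proof}
We use Calder\'on's commutator theorem in the form due to Coifman and Meyer \cite{CM}, see also \cite[Section~3.6]{Tay}: for every pseudodifferential operator $T$ of order one, $\|[T,q]\|_{\cL(L^2)}\le C_T\|q\|_{C^1}$. Choose $T$ scalar, elliptic and invertible. The identity $T[Z,q]=[TZ,q]-[T,q]Z$ bounds $[Z,q]$ in $\cL(L^2,H^1)$ by $C\|q\|_{C^1}$. By duality and interpolation, the same bound holds in $\cL(H^{-\half},H^\half)$. The lemma is standard for smooth $q$, so it follows by approximating $q$ in $C^1$.
\end{proof}

\end{document}
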